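\documentclass[12pt]{amsart}
\usepackage{amssymb,mathtools,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\HH}{\mathbb H}
\newcommand{\E}{\mathbb E}
\newcommand{\1}{\mathbf 1}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\rc}{\mathfrak c}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\lap}{\lessapprox}
\newcommand{\Mod}[1]{\ (\mathrm{mod}\ #1)}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\begin{document}

\title[Primes to large moduli via a determinant equation]{Primes in arithmetic progressions to large moduli, via a determinant equation}
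\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Lichtman's theorem that, against triply well-factorable weights, the primes up to $x$ are equidistributed to level $66/107$, and to level $153/256$ uniformly in residues as large as $x$. For small residues the same proof reaches Pascadi's level $5/8$. We pass from the dispersion sum to a nonnegative sum over the solutions of a determinant equation, and bound that sum using the spectral gap and two elementary matrix counts. Neither the Kuznetsov formula nor any spectral large sieve inequality is needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\pi(x)$ count the primes $p\le x$, and let $\pi(x;d,a)$ count those with $p\equiv a\Mod d$. We study the estimate
\begin{equation}\label{eq:main}
\sum_{\substack{d\le x^{\vartheta}\\(d,a)=1}}\lambda_d\Big(\pi(x;d,a)-\frac{\pi(x)}{\varphi(d)}\Big)\ \ll\ \frac{x}{(\log x)^A}.
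\end{equation}
For $\vartheta<\frac12$ it holds with any bounded weights, by the Bombieri--Vinogradov theorem. Larger $\vartheta$ can be reached when the weights factor, and the following class was introduced by Maynard \cite{M2}.

\begin{definition}
A sequence $\lambda$ is \textbf{triply well-factorable of level $D$} if, whenever $D=D_1D_2D_3$ with $D_i\ge1$, it is the Dirichlet convolution of three $1$-bounded sequences supported on $[1,D_1]$, $[1,D_2]$ and $[1,D_3]$.
\end{definition}

The table records the exponents below which \eqref{eq:main} has been established.

\begin{center}\small
\begin{tabular}{c|l|l|c|c}
Year & Author(s) & Weights & $a$ fixed & $|a|\le x$\\ \hline
1965 & Bombieri, Vinogradov & bounded & $1/2$ & $1/2$\\
1986 & Bombieri--Friedlander--Iwaniec \cite{BFI} & well-factorable & $4/7$ & ---\\
2020 & Maynard \cite{M2} & triply well-factorable & $3/5$ & ---\\
2023 & Lichtman \cite{L} & triply well-factorable & $66/107$ & $153/256$\\
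2025 & Pascadi \cite{P2} & triply well-factorable & $5/8$ & ---
\end{tabular}
\end{center}

Lichtman's proof starts from the dispersion lemmas of \cite{M1,M2}, which lead to sums of Kloosterman sums. These are estimated with the Kuznetsov formula, the spectral large sieve of Deshouillers--Iwaniec \cite{DI}, refinements of three of their large sieve inequalities for the exceptional spectrum, and a factorization of Fourier coefficients due to Assing--Blomer--Li \cite{ABL}. Pascadi works in the same framework, with further large sieve inequalities from \cite{P1,W}. Our purpose is to prove the last two rows of the table without any of these tools.

\subsection{Exceptional eigenvalues and large residues}
We normalize the exponent towards the conjectures of Selberg and Ramanujan--Petersson as in \cite{L}.

\begin{definition}\label{def:theta}
Fix $\theta\in[0,\frac14]$ with the following property. For every $\ell\in\N$, each Hecke--Maass cusp form for $\Gamma_0(\ell)$ has Laplace eigenvalue $\frac14+t^2$ with $|\operatorname{Im}t|\le\theta/2$, and its $n$th normalized Hecke eigenvalue has modulus at most $\tau(n)n^{\theta/2}$ when $(n,\ell)=1$.
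\end{definition}

By Kim--Sarnak \cite[Appendix 2]{KS} we may take $\theta=\frac7{32}$.

\begin{theorem}\label{thm:main}
Let $\kappa\ge0$, $A>0$ and
\[
0\le\vartheta<\frac{5-\kappa\theta-6\max(0,\kappa-1)}8 .
\]
Then \eqref{eq:main} holds for all $\lambda$ that are triply well-factorable of level $x^\vartheta$ and all integers $0<|a|\le x^\kappa$. The implied constant depends only on $A,\kappa,\vartheta,\theta$.
\end{theorem}

This contains both parts of the main theorem of \cite{L}.

\begin{corollary}[{Lichtman \cite[Theorem 1.7]{L}}]
Let $A,\epsilon>0$. For triply well-factorable weights of level $x^\vartheta$, the bound \eqref{eq:main} holds uniformly in $0<|a|<x^\epsilon$ when $\vartheta=\frac{5-4\theta}{8-6\theta}-\epsilon$, and uniformly in $0<|a|<x^{1+\epsilon}$ when $\vartheta=\frac{5-\theta}8-\epsilon$.
\end{corollary}

\begin{proof}
We may suppose $\vartheta\ge0$, so $\epsilon<1$. With $\kappa=\epsilon$, Theorem \ref{thm:main} allows every $\vartheta\le\frac58-\epsilon$, and $\frac{5-4\theta}{8-6\theta}\le\frac58$. With $\kappa=1+\epsilon$ it allows every $\vartheta<\frac{5-\theta}8-\frac{6+\theta}8\epsilon$.
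\end{proof}

In the first part, \cite{L} needs $\theta$ only at the infinite place. This makes no difference here, since we obtain $\frac58-\epsilon$ unconditionally. In the second part, \cite{L} also requires the bound for Hecke eigenvalues. We do not revisit the numerical sieve applications in \cite{L,P2}.

\subsection{A determinant equation}
In place of a bound for sums of Kloosterman sums we prove the following inequality. The symbol $\lap$ hides a factor $x^{o(1)}$, and $\E\Phi$ is the mean value of a periodic function $\Phi$ on $\Z^2$.

\begin{theorem}\label{thm:det}
Let $a,J\in\N$ and $B,F,S,U,W\ge1$ be of size $x^{O(1)}$, with $F\le U\le S$ and $J\le S$. Put $X=B^2UW$. Let $\nu_s\lap1$ be supported on integers $s\le S$ coprime to $a$, and set
\begin{equation}\label{eq:Phi}
\Phi(k,c)=\Big|\frac1J\sum_{j=1}^J\ \sum_{s\mid k+jc}\nu_s\Big|^2 .
\end{equation}
Let $\mathcal G$ be the set of integer matrices $\mat k{k'}cb$ whose determinant is $af$ for some integer $0<|f|\le F$, and for which
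\[
|k|\le BUW,\qquad |k'|\le BW,\qquad |c|\le BU,\qquad |b|\le B .
\]
Then
\begin{equation}\label{eq:det}
\sum_{\mathcal G}\Phi(k,c)\ \lap\ XF\,\E\Phi+\Big(XFS^2\Big(W+\frac{S^2}J\Big)\Big)^{1/2}\Big(a+\frac{XFJ}{S^4}\Big)^{\theta/2}.
\end{equation}
\end{theorem}

The method behind Theorem \ref{thm:det} is due to Grimmelt and Merikoski \cite{GM1,GM2}. They split an automorphic kernel into three factors, use the spectral gap on the middle one, and treat the outer two by counting matrices, with the level absorbed by the divisor bound. They suggested in \cite{GM1} that this should bear on primes in progressions, and the Type II estimate of \cite{GM2} involves an average over unipotent translates like the one in our Lemma \ref{lem:A}. Controlling exceptional eigenvalues by such counts goes back at least to Sarnak--Xue \cite{SX}; see also \cite{P1,P3}. Since $\Phi\ge0$, we need the method only for indicator functions of hyperbolic discs, and we prove that case in full.

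Our factorization of the modulus, and our choice of outer variables in the two applications of Cauchy--Schwarz in \S\ref{sec:disp}, are those of Maynard \cite{M2}, who built on \cite{BFI}. Paying for a large residue with a Hecke eigenvalue is the idea of \cite{ABL,L}. What this paper adds is the direct passage from the dispersion sum to Theorem \ref{thm:det}, together with the counts needed for that theorem. The passage requires no Poisson summation, no removal of common factors or small primes, and no evaluation of dispersion main terms.

\section{Outline of the proof}

For this sketch take $a=1$ and ignore factors of $x^{o(1)}$.

\subsection*{Proof of Theorem \ref{thm:main}}
Heath-Brown's identity leaves bilinear sums over $mn\le x$ with $n\sim N\le x^{1/3}$. We factor the modulus as $qrs$, with sizes $Q,R,S$. Suppose for simplicity that $Q$ is just below $N$. The sum over $s$ is a divisor sum evaluated at $k=(mn-1)/qr$, and we expand it in Ramanujan sums. The first few terms fall under Bombieri--Vinogradov. Call the remainder $w(k)$.

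Cauchy--Schwarz in $q$ and $m$ produces two equations $mn_1-1=qrk$ and $mn_2-1=qtk'$, with $t\ll RS$. Eliminating $m$ gives
\[
kb-k'c=f,\qquad\text{where}\quad b=n_2r,\quad c=n_1t,\quad f=(n_1-n_2)/q .
\]
The shift $m\mapsto m+qrt$ fixes $b,c,f$ and sends $k$ to $k+c$. If $N^2R^2S<x$, there is room to average over $J$ such shifts, as in van der Corput's method. A second use of Cauchy--Schwarz now gives the sum in Theorem \ref{thm:det}, with $X\approx x$ and $\E\Phi\lap1/J$. That theorem gives a saving when $S<x^{1/4}$. Hence we can reach the level $QRS=(N^2R^2S)^{1/2}S^{1/2}=x^{5/8}$.

\subsection*{Proof of Theorem \ref{thm:det}}
Opening the square in \eqref{eq:Phi} gives, for each pair $s,s'$, a hyperbolic lattice point problem for $\Gamma_0([s,s'])$ in a disc of area about $X$. We majorize this disc by a convolution of discs of areas $Y_1,Y_0,Y_2$. Only the middle disc is charged for exceptional eigenvalues. On average over $s,s'$, the outer discs cost nothing as long as $Y_1,Y_2\le S^2$. At the critical size $S=X^{1/4}$ we may therefore take $Y_0=1$, which is why $\theta$ does not appear in the exponent $5/8$.

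\section*{Notation}
Throughout, $x$ is large. We write $f\lap g$ if $f\ll_\epsilon x^\epsilon g$ for every $\epsilon>0$, and $n\sim N$ for $N\le n<2N$. The functions $\tau$, $\tau_k$, $\sigma_1$, $\varphi$, $\mu$, $\Lambda$ have their usual meanings, and $e(t)=e^{2\pi it}$. We use freely the bounds
\[
\tau(n)\lap1,\qquad \sum_{1\le m\le M}(m,n)\le\tau(n)M\qquad(1\le n\le x^{O(1)}).
\]
Finally, we put
\[
\Delta(n;d,a)=\1_{n\equiv a\Mod d}-\frac{\1_{(n,d)=1}}{\varphi(d)} .
\]

\section{Level of distribution for primes}\label{sec:primes}

Here we reduce Theorem \ref{thm:main} to a bilinear estimate. By Bombieri--Vinogradov we may assume $\vartheta\ge\frac12$, and then $\kappa<\frac76$. Put $D=x^\vartheta$ and $Z=x^{\max(0,\kappa-1)}$. By hypothesis there is a fixed $\delta\in(0,\frac1{100}]$ such that
\begin{equation}\label{eq:hyp}
0<|a|\le xZ,\qquad D\ge x^{1/2},\qquad |a|^\theta Z^6D^8\le x^{5-30\delta}.
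\end{equation}
After multiplying by $\1_{(\cdot,a)=1}$, we may assume that $\lambda$ and all its factors are supported on integers coprime to $a$. Note that $|\lambda_d|\le1$. Set
\[
E(n)=\sum_{d\le D}\lambda_d\,\Delta(n;d,a).
\]

\begin{proposition}[Type II estimate]\label{prop:II}
Let $x^{1/100}\le N\le x^{1/3}$. Let $\cN\subset[N,2N)$ and $\cM\subset[1,x/N]$ be intervals of integers such that $mn\ne a$ for all $m\in\cM$, $n\in\cN$. Let $\alpha$ be the restriction of $1$, $\mu$ or $\log$ to $\cN$, and let $\beta$ be supported on $\cM$ with $|\beta_m|\le\tau_5(m)\log x$. Then for every $A>0$,
\[
\sum_{m,n}\beta_m\alpha_nE(mn)\ll_A\frac x{(\log x)^A}.
\]
\end{proposition}

This is proved in \S\ref{sec:disp}. We quote three classical facts. The first is Heath-Brown's identity \cite{HB}: for $n\le x$,
\begin{equation}\label{eq:HB}
\Lambda(n)=\sum_{i=1}^3(-1)^{i-1}\binom3i\sum_{\substack{m_1\cdots m_in_1\cdots n_i=n\\ m_1,\dots,m_i\le x^{1/3}}}\mu(m_1)\cdots\mu(m_i)\log n_1 .
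\end{equation}
The second follows from Cauchy--Schwarz and Shiu's theorem \cite{Sh}: for $|a|\le x^2$,
\begin{equation}\label{eq:shiu}
\sum_{n\le2x,\ n\ne a}\tau(n)^C\tau(|n-a|)^C\ll_C x(\log x)^{O_C(1)}.
\end{equation}
The third is the Bombieri--Vinogradov theorem for convolutions \cite[Theorem 17.4]{IK}, combined with the Siegel--Walfisz theorem: for $\alpha,\beta$ as in Proposition \ref{prop:II},
\begin{equation}\label{eq:BV}
\sum_{d\le x^{1/2-\delta}}\ \max_{(b,d)=1}\Big|\sum_{m,n}\beta_m\alpha_n\Delta(mn;d,b)\Big|\ll_A\frac x{(\log x)^A}.
\end{equation}
We also need the estimate of Selberg and Hooley for the divisor function in progressions.

\begin{lemma}\label{lem:weil}
For $d\le x$, $(b,d)=1$ and finite intervals $I,I'$ we have
\[
\sum_{u\in I}\sum_{v\in I'}\Delta(uv;d,b)\lap d^{1/2}.
\]
\end{lemma}

\begin{proof}
The Fourier transform of $\Delta(uv;d,b)$ on $(\Z/d\Z)^2$, at the frequency $(h,h')$, is the Kloosterman sum $S(h,bh';d)$ minus its average over reduced classes $b$. It vanishes if $d\mid h$ or $d\mid h'$. Otherwise it is $\lap d^{1/2}(h,d)^{1/2}$ by Weil's bound \cite[Corollary 11.12]{IK}. Completing both sums gives the bound $\lap d^{1/2}\sum_{0<|h|,|h'|\le d/2}(h,d)^{1/2}|hh'|^{-1}\lap d^{1/2}$.
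\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} assuming Proposition \ref{prop:II}]
The left side of \eqref{eq:main} equals $\sum_{p\le x}E(p)+O(\log^2x)$. We have $E(n)\ll\tau(|n-a|)+\log x$ for $n\ne a$, and $E(a)\ll D\le x^{5/8}$. So higher prime powers are negligible. By partial summation it suffices to show that $\sum_{n\le y}\Lambda(n)E(n)\ll x(\log x)^{-A}$ for all $y\le x$.

Insert \eqref{eq:HB}. Let $\eta=(\log x)^{-C}$, and cut the range of each variable into intervals $[V,(1+\eta)V)$, with $V$ a power of $1+\eta$. This gives $O((\log x)^{6C+6})$ boxes. On each box the product of the variables lies in $[P,(1+\eta)^6P)$, where $P$ is the product of the left endpoints $V$.

Consider first the boxes for which this interval contains $y$ or $a$. Together they involve $O(\eta x)$ values of $n\le y$. By Cauchy--Schwarz and \eqref{eq:shiu} they contribute $\ll\eta^{1/2}x(\log x)^{O(1)}$, which is acceptable for $C$ large in terms of $A$.

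On each remaining box that contributes, the condition $n\le y$ is automatic. If some left endpoint $N$ lies in $[x^{1/100},x^{1/3}]$, we group all the other variables into $m\in[P/N,(1+\eta)^5P/N)$ and apply Proposition \ref{prop:II}, with $A+6C+6$ in place of $A$.

Otherwise each left endpoint is below $x^{1/100}$ or above $x^{1/3}$. At most two variables are of the second kind, and they carry the weight $1$ or $\log$. Fix the others, in $O(x^{6/100})$ ways. Moduli $d$ that are not coprime to their product contribute nothing. For the other $d$ we use partial summation and Lemma \ref{lem:weil}, taking $I$ or $I'$ to be $\{1\}$ if fewer than two variables remain. The box contributes $\lap x^{6/100}D^{3/2}\le x^{399/400}$.
\end{proof}

\section{Dispersion estimates}\label{sec:disp}

In this section we derive Proposition \ref{prop:II} from Theorem \ref{thm:det}.

\subsection{Removing the main term}
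Recall the Ramanujan sums
\begin{equation}\label{eq:ram}
\rc_d(k)=\sum_{\substack{h\Mod d\\(h,d)=1}}e\Big(\frac{hk}d\Big)=\sum_{s\mid(d,k)}s\,\mu(d/s),\qquad|\rc_d(k)|\le(d,k).
\end{equation}
Let $\nu$ be $1$-bounded and supported on integers $s\le S\le x$ coprime to $a$, and let $J\in\N$. Define
\[
\widehat\nu_d=\sum_{s:\ d\mid s}\frac{\nu_s}s,\qquad
\nu^\sharp_s=s\sum_{\substack{d\le J\\ s\mid d}}\mu(d/s)\widehat\nu_d,\qquad
\nu^\flat_s=s\sum_{\substack{d>J\\ s\mid d}}\mu(d/s)\widehat\nu_d .
\]
Then $\widehat\nu_d\ll(\log x)/d$, and $\nu=\nu^\sharp+\nu^\flat$ by M\"obius inversion. Both parts are $O(\log^2x)$ and are supported on integers $s\le S$ coprime to $a$. Moreover $\nu^\sharp$ is supported on $s\le J$. By \eqref{eq:ram},
\begin{equation}\label{eq:w}
w(k):=\sum_{s\mid k}\nu^\flat_s=\sum_{J<d\le S}\widehat\nu_d\,\rc_d(k).
\end{equation}

\begin{lemma}\label{lem:flat}
\textup{(i)} For every $q\in\N$,
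\[
\sum_{v\le2x}\Big|\sum_s\nu^\flat_s\frac{\1_{(v,qs)=1}}{\varphi(qs)}\Big|\lap\frac x{J\varphi(q)} .
\]
\textup{(ii)} The function $\Phi(k,c)=|J^{-1}\sum_{j=1}^Jw(k+jc)|^2$ satisfies $\E\Phi\lap1/J$.
\end{lemma}

\begin{proof}
(i) Let $g(s)=\1_{(s,v)=1}\,s\varphi(q)/\varphi(qs)$. The inner sum is $\1_{(v,q)=1}\varphi(q)^{-1}\sum_{d>J}\widehat\nu_d\,(\mu*g)(d)$. The function $g$ is multiplicative and $g(p^i)=g(p)$. This value is $0$ if $p\mid v$, and is $1$ or $p/(p-1)$ otherwise. Hence $|(\mu*g)(d)|\le(d,v)/\varphi(d)$. Now sum over $v$ and then over $d>J$.

(ii) The mean over $k$ of $w(k+jc)\overline{w(k+j'c)}$ is $\sum_{d>J}|\widehat\nu_d|^2\rc_d((j-j')c)$. The mean over $c$ of $\rc_d((j-j')c)$ is $\varphi(d)\1_{d\mid j-j'}$. As $d>J$, only $j=j'$ survives. So $\E\Phi=J^{-1}\sum_{J<d\le S}\varphi(d)|\widehat\nu_d|^2\lap1/J$.
\end{proof}

\subsection{The dispersion sum}

\begin{proposition}\label{prop:disp}
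Let $N,Q,R,S,Z\ge1$ and $0<|a|\le xZ$. Put $F=N/Q$ and $J=\lceil x^{2\delta}FZ\rceil$, and suppose that
\begin{equation}\label{eq:cond}
F\ge x^\delta,\qquad ZN^2R^2S\le x^{1-3\delta},\qquad|a|^\theta Z^2S^4\le x^{1-10\delta}.
\end{equation}
Let $\cM,\cN$ be as in Proposition \ref{prop:II} and $w$ as in \eqref{eq:w}. Let $\alpha_n\lap1$, and let $\gamma'_r\lap1$ be supported on integers $r\sim R$ coprime to $a$. Then
\[
\mathcal D:=\sum_{\substack{q\sim Q\\(q,a)=1}}\sum_{m\in\cM}\Big|\sum_{n\in\cN}\ \sum_{r:\ qr\mid mn-a}\alpha_n\gamma'_r\,w\Big(\frac{mn-a}{qr}\Big)\Big|^2\ \lap\ x^{1-\delta}F .
\]
\end{proposition}

\begin{proof}
Expand the square, and in the conjugated factor write $w$ as a sum over divisors. With $\gamma''=\gamma'*\nu^\flat$ this gives
\[
\mathcal D=\sum\alpha_{n_1}\overline{\alpha_{n_2}}\,\gamma'_r\overline{\gamma''_t}\,w(k).
\]
The sum is over \emph{tuples} $(q,n_1,n_2,r,t,m)$ with $q\sim Q$, $n_i\in\cN$, $r\sim R$, $R\le t<2RS$, $m\in\cM$ and $(qrt,a)=1$, such that
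\begin{equation}\label{eq:two}
mn_1-a=qrk,\qquad mn_2-a=qtk'
\end{equation}
for some integers $k,k'$. These integers are nonzero by the hypothesis on $\cM$ and $\cN$, so each summand is $\lap1$. We may restrict to $t\sim RU$, where $1\le U<2S$.

Since $(q,a)=1$ we have $(q,m)=1$. Hence $n_1-n_2=qf$ for an integer $f$ with $|f|\le F$. By \eqref{eq:two} and the divisor bound, each triple $(m,n_1,f)$ belongs to $\lap1$ tuples. The tuples with $f=0$ therefore contribute $\lap x\le x^{1-\delta}F$, and we discard them. We also see that
\begin{equation}\label{eq:count}
\text{each pair $(m,n_1)$ belongs to $\lap F$ tuples, so there are $\lap xF$ tuples in all.}
\end{equation}
Eliminating $m$ from \eqref{eq:two} gives
\begin{equation}\label{eq:deteq}
kb-k'c=af,\qquad\text{where}\quad b=n_2r,\quad c=n_1t .
\end{equation}

Fix $(q,n_1,n_2,r,t)$. The admissible $m$, if there are any, are the elements of $\cM$ in one class modulo $q[r,t]$. So $k$ runs through a finite arithmetic progression whose difference $n_1t/(r,t)$ divides $c$. Adding $qrt$ to $m$ adds $c$ to $k$. The room available for this shift is measured by
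\begin{equation}\label{eq:H}
H:=\frac{x/N}{QR^2U}=\frac{xF}{N^2R^2U}\ge\frac{x^{3\delta}FZS}U\ge\frac{x^\delta JS}{2U}\ge\frac{x^\delta J}4 .
\end{equation}

\smallskip\noindent\emph{Case 1: $H\ge x^\delta S$.}
Here we sum over $m$ directly. By the second formula in \eqref{eq:ram}, the sum of $\rc_d$ over a finite progression is the number of terms times the mean of $\rc_d$ over the full progression, up to $O(\sigma_1(d))$. By the first formula, this mean vanishes unless $d$ divides the common difference. In that event $d\mid c$, and the mean is $\rc_d(k)$, which has modulus at most $(c,k)$. Thus \eqref{eq:w} gives
\[
\sum_mw(k)\lap S+\frac1J\sum_m(c,k).
\]
There are $\ll NF\cdot QR^2U=xF/H$ choices of $(q,n_1,n_2,r,t)$, so the term $S$ contributes $\lap x^{1-\delta}F$. By \eqref{eq:deteq} we have $(c,k)\mid af$, whence $(c,k)\le(c,a)|f|\le(n_1,a)F$. By \eqref{eq:count} the second term contributes
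\[
\lap\frac{F^2}J\cdot\frac xN\sum_{n_1\sim N}(n_1,a)\lap x^{1-2\delta}F .
\]

\smallskip\noindent\emph{Case 2: $H<x^\delta S$.}
Now \eqref{eq:H} gives $2F\le J<2U<4S$. For fixed $(q,n_1,n_2,r,t)$ we have
\[
\sum_{m:\ m+Jqrt\in\cM}\frac1J\sum_{j=1}^Jw(k+jc)=\sum_m\varepsilon_m\,w(k),
\]
where $0\le\varepsilon_m\le1$, and $\varepsilon_m=1$ unless $m$ is within $Jqrt$ of an endpoint of $\cM$. By \eqref{eq:H} we have $Jqrt\ll x^{1-\delta}/N$. So by \eqref{eq:count} the tuples with $\varepsilon_m\ne1$ contribute $\lap x^{1-\delta}F$. With $\Phi$ as in Lemma \ref{lem:flat}, it remains to bound
\[
\sum_{\text{tuples}}\Phi(k,c)^{1/2}\lap(xF)^{1/2}\Big(\sum_{\text{tuples}}\Phi(k,c)\Big)^{1/2}.
\]
It is therefore enough to prove
\begin{equation}\label{eq:goal}
\sum_{\text{tuples}}\Phi(k,c)\lap x^{1-2\delta}F .
\end{equation}

Each matrix $\mat k{k'}cb$ arises from $\lap1$ tuples. Indeed, $b$ and $c$ leave $\lap1$ choices of $n_1,n_2,r,t$; then \eqref{eq:deteq} determines $f\neq0$ and hence $q$; and \eqref{eq:two} determines $m$. Since $|mn_i-a|\le3xZ$, the matrix lies in the set $\mathcal G$ of Theorem \ref{thm:det} with
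\[
B=4NR,\qquad W=ZH,\qquad X=16xFZ .
\]
We apply that theorem with $|a|$, $\nu^\flat$, $4S$ in place of $a$, $\nu$, $S$. By Lemma \ref{lem:flat}(ii), the first term of \eqref{eq:det} is $\lap XF/J\ll x^{1-2\delta}F$.

For the second term, note that $W<x^\delta ZS\ll x^\delta ZS^2/J$. Put $G=x/S^4$, so that $G\ge x^{10\delta}|a|^\theta Z^2$ by \eqref{eq:cond}. The square of the second term, divided by $(xF)^2$, is
\[
\ll\frac{x^{-\delta}Z}{FG}\big(|a|+x^{2\delta}Z^2F^3G\big)^\theta\ll\frac{Z|a|^\theta}G+\Big(\frac{Z^2}G\Big)^{3/4}\ll x^{-7\delta},
\]
where we used $\theta\le\frac14$. This proves \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:II}]
Write $D=Q_0R_0S$, where
\[
Q_0=x^{-\delta}N,\qquad R_0=\frac{x^{1-4\delta}}{NZD},\qquad S=\frac{ZD^2}{x^{1-5\delta}} .
\]
Clearly $Q_0,S\ge1$. By \eqref{eq:hyp} we have $(ZD)^6\le x^{4-30\delta}$, so $R_0\ge1$ as well. Also
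\[
ZN^2R_0^2S=x^{1-3\delta},\qquad|a|^\theta Z^2S^4=|a|^\theta Z^6D^8x^{-4+20\delta}\le x^{1-10\delta}.
\]
Factor $\lambda=\gamma*\gamma'*\nu$ accordingly. At the cost of a factor $O(\log^2x)$, we may restrict $\gamma$ to $q\sim Q$ and $\gamma'$ to $r\sim R$, where $1\le Q\le Q_0$ and $1\le R\le R_0$. Then \eqref{eq:cond} holds. Take $F$ and $J$ as in Proposition \ref{prop:disp} and split $\nu=\nu^\sharp+\nu^\flat$. Put $\Delta_d=\sum_{m,n}\beta_m\alpha_n\Delta(mn;d,a)$.

The sequence $\gamma*\gamma'*\nu^\sharp$ is $O(\tau_3(d)\log^2x)$. It is supported on integers $d$ coprime to $a$ with
\[
d\le4QRJ\le8x^{2\delta}NR_0Z=8x^{1-2\delta}/D\le x^{1/2-\delta}.
\]
By \eqref{eq:shiu} we have $\sum_{d\le x}\tau_3(d)^2|\Delta_d|\ll x(\log x)^{O(1)}$. So Cauchy--Schwarz and \eqref{eq:BV} show that $\nu^\sharp$ contributes $\ll_A x(\log x)^{-A}$ for every $A$.

The contribution of $\nu^\flat$ is
\[
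\sum_{q,r,m,n}\gamma_q\gamma'_r\beta_m\alpha_n\Big(\1_{qr\mid mn-a}\,w\Big(\frac{mn-a}{qr}\Big)-\sum_s\nu^\flat_s\frac{\1_{(mn,qrs)=1}}{\varphi(qrs)}\Big).
\]
By Cauchy--Schwarz and Proposition \ref{prop:disp}, the first part is $\lap(Qx/N)^{1/2}\mathcal D^{1/2}\lap x^{1-\delta/2}$. By Lemma \ref{lem:flat}(i), the second part is $\lap x/J\le x^{1-\delta}$.
\end{proof}

It remains to prove Theorem \ref{thm:det}.

\section{The spectral gap}

Let $\rho$ be the hyperbolic distance on the upper half-plane $\HH$, and let $dz$ be the hyperbolic measure. We write the entries of a matrix as $g=\mat{g_1}{g_2}{g_3}{g_4}$. For $\det g>0$ and $y,y'>0$ one has
\begin{equation}\label{eq:dist}
2\cosh\rho\big(iy,g(iy')\big)=\frac1{\det g}\Big(g_1^2\,\frac{y'}y+\frac{g_2^2}{yy'}+g_3^2\,yy'+g_4^2\,\frac y{y'}\Big).
\end{equation}
For $Y\ge1$, let $\chi_Y(z,z')$ be the indicator function of $\rho(z,z')\le2+\log Y$. A disc of this radius has area $V(Y)\asymp Y$. Kernels are convolved by the rule $(\chi*\chi')(z,z')=\int_\HH\chi(z,u)\chi'(u,z')\,du$.

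\begin{lemma}\label{lem:disc}
Let $Y,Y_0,Y_1,Y_2\ge1$, and write $\rho=\rho(z,z')$.
\begin{enumerate}
\item[(i)] If $|\operatorname{Im}t|\le\theta/2$, then $\int_\HH\chi_Y(i,u)(\operatorname{Im}u)^{1/2+it}\,du\ll Y^{(1+\theta)/2}\log2Y$.
\item[(ii)] We have $(\chi_Y*\chi_Y)(z,z')\ll Ye^{-\rho/2}$, and the left side vanishes unless $e^{\rho/2}\ll Y$.
\item[(iii)] If $e^\rho\le Y_0Y_1Y_2$, then $(\chi_{Y_1}*\chi_{Y_0}*\chi_{Y_2})(z,z')\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\chi_Y(iy,\xi+i\eta)=1$ then $\xi^2+\eta^2+y^2\ll Yy\eta$. Hence
\[
|\xi|\ll\sqrt{Yy\eta},\qquad y/Y\ll\eta\ll yY .
\]
Taking $y=1$ and integrating against $d\xi\,d\eta/\eta^2$ gives (i).

For (ii) we may take $z=i$ and $z'=ie^\rho$. The intersection of the two discs lies in the region $|\xi|\ll\sqrt{Y\eta}$, $\eta\gg e^\rho/Y$, whose area is $\ll Ye^{-\rho/2}$. The claim about the support is the triangle inequality.

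For (iii), choose two points that cut the geodesic from $z$ to $z'$ into pieces of lengths at most $\log Y_1$, $\log Y_0$, $\log Y_2$. The integrand equals $1$ when the two variables of integration lie in the unit discs about these points, and a unit disc has area greater than $1$.
\end{proof}

Let $M_a(\ell)$ be the set of integer matrices $h$ with $\det h=a$ and $\ell\mid h_3$. For $(a,\ell)=1$ it consists of $\sigma_1(a)$ cosets $\Gamma_0(\ell)h$, and it defines the Hecke operator $T_a\phi(z)=\sum_{h\in\Gamma_0(\ell)\backslash M_a(\ell)}\phi(hz)$. Also let $C_Y\phi(z)=\int_\HH\chi_Y(z,u)\phi(u)\,du$.

We use the following standard facts; see \cite[Chapters 1, 7, 8 and Theorem 11.3]{Iw}, and \cite{Y} for the action of $T_a$ on Eisenstein series. The orthogonal complement $L^2_0$ of the constants in $L^2(\Gamma_0(\ell)\backslash\HH)$ is the sum of the cuspidal and the continuous spectrum, and both operators preserve each part. At the Laplace eigenvalue $\frac14+t^2$, the operator $C_Y$ acts by the integral in Lemma \ref{lem:disc}(i). On a Hecke--Maass cusp form, $T_a$ acts by $\sqrt a$ times the normalized eigenvalue. On the continuous spectrum $t$ is real and $T_a$ has norm at most $\tau(a)\sqrt a$. By Definition \ref{def:theta}, it follows that
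\begin{equation}\label{eq:gap}
\|T_aC_Y\|_{L^2_0\to L^2_0}\ll\tau(a)(aY)^{(1+\theta)/2}\log2Y,
\end{equation}
uniformly in $\ell$. This is our only input from the theory of automorphic forms.

For a finite family $\cA$ of points of $\HH$, with repetitions allowed, define
\[
\cE_\ell(\cA,Y)=\sum_{z,z'\in\cA}\ \sum_{\gamma\in\Gamma_0(\ell)}(\chi_Y*\chi_Y)(z,\gamma z').
\]
Let $\iota(\ell)=\ell\prod_{p\mid\ell}(1+1/p)$ be the index of $\Gamma_0(\ell)$ in $\SL_2(\Z)$. The next result is a radial form of the inequality of Grimmelt--Merikoski \cite{GM1}.

\begin{proposition}\label{prop:kernel}
Let $(a,\ell)=1$, let $1\le a,Y_0,Y_1,Y_2\le x^{O(1)}$, and put $K=\chi_{Y_1}*\chi_{Y_0}*\chi_{Y_2}$ and $V_K=\frac6\pi V(Y_0)V(Y_1)V(Y_2)$. For any finite families $\cA,\cB$ of points of $\HH$,
\[
\sum_{z\in\cA}\sum_{z'\in\cB}\sum_{h\in M_a(\ell)}K(z,hz')-\sigma_1(a)V_K\frac{|\cA||\cB|}{\iota(\ell)}\ \lap\ (aY_0)^{(1+\theta)/2}\sqrt{\cE_\ell(\cA,Y_1)\,\cE_\ell(\cB,Y_2)} .
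\]
\end{proposition}

\begin{proof}
Use the inner product $\langle\phi,\psi\rangle=\frac12\int_{\Gamma_0(\ell)\backslash\HH}\phi\overline\psi$, where the factor $\frac12$ accounts for $-1\in\Gamma_0(\ell)$. Then $\langle1,1\rangle=\frac\pi6\iota(\ell)$. Let
\[
\phi(u)=\sum_{z\in\cA}\sum_{\gamma\in\Gamma_0(\ell)}\chi_{Y_1}(z,\gamma u),\qquad
\psi(u)=\sum_{z'\in\cB}\sum_{\gamma\in\Gamma_0(\ell)}\chi_{Y_2}(z',\gamma u).
\]
We have $T_aC_{Y_0}\phi(u)=\sum_{z\in\cA}\sum_{h\in M_a(\ell)}(\chi_{Y_1}*\chi_{Y_0})(z,hu)$. Unfolding $\psi$ shows that the triple sum in the statement equals $\langle T_aC_{Y_0}\phi,\psi\rangle$. Unfolding also gives $\langle\phi,1\rangle=|\cA|V(Y_1)$ and $\langle\phi,\phi\rangle=\cE_\ell(\cA,Y_1)$, and likewise for $\psi$. Since $T_aC_{Y_0}1=\sigma_1(a)V(Y_0)$, the projection of $\phi$ onto the constants gives the main term. Its projection onto $L^2_0$ is handled by \eqref{eq:gap} and Cauchy--Schwarz.
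\end{proof}

\section{Counting on average over the level}

We now bound $\cE_\ell$ for two families of points, on average over $\ell=[s,s']$. All parameters in this section lie between $1$ and $x^{O(1)}$. Let $\cR_\ell(\cA,L)$ be the number of $(z,z',\gamma)\in\cA\times\cA\times\Gamma_0(\ell)$ with $\rho(z,\gamma z')\le2\log L$. By Lemma \ref{lem:disc}(ii) and a dyadic decomposition,
\begin{equation}\label{eq:dyadic}
\cE_\ell(\cA,Y)\ll Y\sum_{\substack{L=1,2,4,\dots\\ L\ll Y}}\frac{\cR_\ell(\cA,L)}L .
\end{equation}

\subsection{The points attached to the shifts}
Put $\omega_y=\mat0{-1}1y$. Let $s,s'\in\N$. For each pair $1\le j,j'\le J$ with $j\equiv j'\Mod{(s,s')}$, choose an integer $y$ with
\begin{equation}\label{eq:y}
y\equiv j\Mod s,\qquad y\equiv j'\Mod{s'} .
\end{equation}
Let $\cA_{s,s'}$ be the family of points $\omega_y(iW)$, indexed by these pairs $(j,j')$.

\begin{lemma}\label{lem:A}
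We have
\[
\sum_{s,s'\le S}\cE_{[s,s']}(\cA_{s,s'},Y)\lap J^4Y\Big(Y+W+\frac{S^2}J\Big).
\]
\end{lemma}

\begin{proof}
Take a triple counted by $\cR_{[s,s']}(\cA_{s,s'},L)$. Let its two points have indices $(j_1,j_1')$ and $(j_2,j_2')$, with associated integers $y_1,y_2$. Put $g=\omega_{y_1}^{-1}\gamma\omega_{y_2}\in\SL_2(\Z)$. By \eqref{eq:dist},
\begin{equation}\label{eq:gbox}
g_1,g_4\ll L,\qquad g_2\ll LW,\qquad g_3\ll L/W .
\end{equation}
There are $O(LW)$ such matrices with $g_2g_3=0$. There are $\lap L^2$ others, since $g_2g_3=g_1g_4-1$.

The lower left entry of $\gamma=\omega_{y_1}g\omega_{y_2}^{-1}$ is
\[
P_g(y_1,y_2)=(g_1+y_1g_3)y_2-(g_2+y_1g_4).
\]
So \eqref{eq:y} gives $s\mid P_g(j_1,j_2)$ and $s'\mid P_g(j_1',j_2')$. Let $n_g$ be the number of zeros of $P_g$ in $\{1,\dots,J\}^2$. For each $g$, the divisor bound leaves $\lap J^2+Sn_g$ choices of $(s,j_1,j_2)$, and as many of $(s',j_1',j_2')$.

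We have $n_g\le J$, because the row $(1,j_1)g$ is nonzero and so each $j_1$ allows at most one $j_2$. Moreover, if $P_g(j_1,j_2)=0$, then $\omega_{j_1}g\omega_{j_2}^{-1}\in\SL_2(\Z)$ is upper triangular with upper right entry $-g_3$. So $j_1,j_2,g_3$ leave at most two choices of $g$, and the sum of $n_g$ over the range \eqref{eq:gbox} is $O(J^2L)$. Therefore
\[
\sum_{s,s'\le S}\cR_{[s,s']}(\cA_{s,s'},L)\lap\sum_g(J^4+S^2n_g^2)\lap J^4(L^2+LW)+S^2J^3L .
\]
Now apply \eqref{eq:dyadic}.
\end{proof}

\subsection{The points attached to the determinant}
Put $\sigma_{u,v}=\mat1u0v$. Let $\cB(F,U)$ be the family of points $\sigma_{u,v}(i/U)$, indexed by the integers $0\le u<v\le F$. It has at most $F^2$ members.

\begin{lemma}\label{lem:B}
If $1\le F\le U\le S$, then
\[
\sum_{s,s'\le S}\cE_{[s,s']}(\cB(F,U),Y)\lap F^2Y(F^2Y+S^2).
\]
\end{lemma}

\begin{proof}
Take a triple counted by $\cR_{[s,s']}(\cB(F,U),L)$, whose points have indices $(u',v')$ and $(u,v)$. Then $g=v'\sigma_{u',v'}^{-1}\gamma\sigma_{u,v}$ is an integer matrix of determinant $vv'$. Its lower left entry is that of $\gamma$, so $[s,s']\mid g_3$. By \eqref{eq:dist},
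\[
g_1,g_4\ll FL,\qquad g_2\ll FL/U\le L,\qquad g_3\ll FLU .
\]
Fix $v,v',g$. Since $g\sigma_{u,v}^{-1}$ is integral, we have $g_1u\equiv g_2$ and $g_3u\equiv g_4\Mod v$. This leaves at most $(g_1,g_3,v)$ values of $u$. Each of them determines $\gamma^{-1}\sigma_{u',v'}$, and hence $\gamma$ and $u'$, by uniqueness of the Hermite normal form. So it suffices to count $(s,s',v,v',g)$ with the weight $(g_1,g_3,v)$. When $g_3\ne0$ there are $\lap1$ choices of $s,s'$.

\begin{itemize}
\item Suppose $g_2g_3\ne0$. Then $v,v',g_1,g_4$ leave $\lap1$ choices of $g_2,g_3$. Since $\sum_{g_1}(g_1,v)\lap FL$, the total is $\lap F^4L^2$.
\item Suppose $g_2=0$ and $g_3\ne0$. Then $g_1g_4=vv'$, so $v,v'$ leave $\lap1$ choices of $g_1,g_4$. Since $\sum_{g_3}(g_3,v)\lap FLU$, the total is $\lap F^3LU\le F^2S^2L$.
\item Suppose $g_3=0$. Then $\gamma$ is upper triangular, so $(g_1,g_4)=\pm(v',v)$. There are $O(L)$ choices of $g_2$, and the total is $\ll S^2L\sum_{v,v'\le F}(v,v')\lap F^2S^2L$.
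\end{itemize}
The lemma follows from \eqref{eq:dyadic}.
\end{proof}

\section{Sums over the determinant equation}

\begin{proof}[Proof of Theorem \ref{thm:det}]
By changing the sign of the second column we may assume $f>0$. The right side of \eqref{eq:det} increases with $F$, so after a dyadic decomposition we may assume $F/2<f\le F$. By \eqref{eq:dist}, every $g\in\mathcal G$ then satisfies
\[
\exp\rho\big(iW,g(i/U)\big)\le\frac{4X}{af}\le Y:=\frac{8X}{aF}.
\]
In particular we may assume $Y\ge1$. Write $Y=Y_0Y_1Y_2$, where
\[
Y_1=\min\Big(Y,\frac{S^2}J\Big),\qquad Y_2=\min\Big(\frac Y{Y_1},\frac{S^2}{F^2}\Big),\qquad Y_0=\max\Big(1,\frac{YJF^2}{S^4}\Big).
\]
All three factors are at least $1$, and
\begin{equation}\label{eq:Y}
aYF^2=8XF,\qquad aY_0\ll a+XFJ/S^4 .
\end{equation}
Let $K=\chi_{Y_1}*\chi_{Y_0}*\chi_{Y_2}$. By Lemma \ref{lem:disc}(iii), $K(iW,g(i/U))\ge1$ for $g\in\mathcal G$.

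By the Smith normal form, each $g\in\mathcal G$ is a product of integer matrices of determinants $a$ and $f$. Putting the second factor in Hermite normal form, we get $g=h\mat du0v$ with $h\in M_a(1)$, $dv=f$ and $0\le u<v$. The first column of $g$ is $d$ times that of $h$, and $\mat du0v(i/U)$ belongs to $\cB_d:=\cB(F/d,U/d)$. Since $\Phi$ and $K$ are nonnegative,
\[
\sum_{\mathcal G}\Phi(k,c)\le\sum_{d\le F}\Sigma_d,\qquad\Sigma_d:=\sum_{z'\in\cB_d}\ \sum_{h\in M_a(1)}\Phi_d(h_1,h_3)\,K(iW,hz'),
\]
where $\Phi_d(k,c)=\Phi(dk,dc)$.

An integer $s$ divides $dn$ exactly when $s/(s,d)$ divides $n$. So $\Phi_d$ again has the form \eqref{eq:Phi}, with coefficients $\nu^{(d)}_s\lap1$ supported on integers $s\le S$ coprime to $a$. That is,
\begin{equation}\label{eq:open}
\Phi_d(k,c)=\frac1{J^2}\sum_{s,s'}\nu^{(d)}_s\overline{\nu^{(d)}_{s'}}\sum_{j,j'=1}^J\1_{s\mid k+jc}\,\1_{s'\mid k+j'c}.
\end{equation}
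Let $\ell=[s,s']$, and suppose $(k,c,\ell)=1$. This holds for the first column of any $h\in M_a(1)$, since $(a,\ell)=1$. The two divisibility conditions in \eqref{eq:open} force $(c,\ell)=1$, and hence $j\equiv j'\Mod{(s,s')}$. For such $j,j'$ they are equivalent to $\ell\mid k+yc$, with $y$ as in \eqref{eq:y}. For the first column of $h$, this says that $\omega_yh\in M_a(\ell)$. As $K$ is invariant under $\omega_y$, we obtain
\[
\Sigma_d=\frac1{J^2}\sum_{s,s'}\nu^{(d)}_s\overline{\nu^{(d)}_{s'}}\sum_{z\in\cA_{s,s'}}\ \sum_{z'\in\cB_d}\ \sum_{h\in M_a([s,s'])}K(z,hz').
\]
We apply Proposition \ref{prop:kernel} for each pair $s,s'$.

\smallskip\noindent\emph{The main terms.}
Let $\E^*$ denote the mean over coprime pairs $(k,c)\in\Z^2$. Among these pairs, the condition $\ell\mid k+yc$ has density $1/\iota(\ell)$. So \eqref{eq:open} gives
\[
\E^*\Phi_d=\frac1{J^2}\sum_{s,s'}\nu^{(d)}_s\overline{\nu^{(d)}_{s'}}\,\frac{|\cA_{s,s'}|}{\iota([s,s'])}.
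\]
The main terms in $\Sigma_d$ therefore add up to
\[
\sigma_1(a)V_K|\cB_d|\,\E^*\Phi_d\lap aYF^2d^{-2}\,\E^*\Phi_d .
\]
Sorting pairs of integers by their greatest common divisor shows that $\sum_{d\ge1}d^{-2}\E^*\Phi_d=\zeta(2)\E\Phi$, and every term of this series is nonnegative. By \eqref{eq:Y}, the main terms contribute $\lap XF\,\E\Phi$ in all.

\smallskip\noindent\emph{The error terms.}
Apply Cauchy--Schwarz in $s,s'$, followed by Lemmas \ref{lem:A} and \ref{lem:B}. Since $Y_1\le S^2/J$ and $F^2Y_2\le S^2$, the error in $\Sigma_d$ is
\begin{align*}
&\lap\frac{(aY_0)^{(1+\theta)/2}}{J^2}\Big(J^4Y_1\Big(W+\frac{S^2}J\Big)\Big)^{1/2}\Big(\frac{F^2}{d^2}Y_2S^2\Big)^{1/2}\\
&=\frac{(aY_0)^{\theta/2}}d\Big(aYF^2S^2\Big(W+\frac{S^2}J\Big)\Big)^{1/2}.
\end{align*}
Summing over $d\le F$ and using \eqref{eq:Y} gives the second term of \eqref{eq:det}. This proves Theorem \ref{thm:det}, and with it Theorem \ref{thm:main}.
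\end{proof}

\end{document}
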